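\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ent}{\mathcal E}
\newcommand{\U}{\mathscr U}
\newcommand{\dint}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}

\title{\bf A uniform volume formula for Orlicz balls\\ and their intersections at the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We prove that the maximum entropy formula for the volume of an Orlicz ball has relative error $O(1/v)$, where $v$ is the varentropy of the associated Gibbs measure. The order is optimal and the constant is absolute: the dimension, the radius and the Orlicz functions, which may differ between coordinates, are all arbitrary. For a fixed function, Kabluchko and Prochno obtained the formula at radii proportional to the dimension $d$. We show that it holds for every Orlicz function precisely when the radii satisfy $d^{-1/2}\lesssim r_d\lesssim d$, a range which includes the unit ball of $\ell_M^d$. We also treat the critical case of the phase transition for the intersection of two Orlicz balls, without smoothness or growth assumptions. Asymptotically the relative volume is at least $1/2$, we characterize when it converges to $1/2$, and every limit in $[1/2,1]$ occurs. This rests on a mean--median inequality for infinitely divisible laws.
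\end{abstract}

\section{Introduction and main results}

Let $d\in\N$ and $1\le p<\infty$. By a classical formula of Dirichlet, the unit ball of $\ell_p^d$ has volume $(2\Gamma(1+1/p))^d/\Gamma(1+d/p)$. There is no such formula when $|t|^p$ is replaced by an Orlicz function, that is, by an even convex function $M:\R\to[0,\infty)$ vanishing exactly at $0$. For $r>0$, put
\[
B_M^d(r):=\Big\{x\in\R^d:\ \sum_{i=1}^dM(x_i)\le r\Big\}.
\]
Guided by the maximum entropy principle, Kabluchko and Prochno \cite{KP} considered a random variable $Z$ with Gibbs density $e^{-\lambda M}/z_\lambda$, where $\lambda>0$ is determined by $\E M(Z)=R$. Their Theorem A states that, for fixed $M$ and $R$ and as $d\to\infty$,
\begin{equation}\label{eq:KP}
\vol_d\big(B_M^d(dR)\big)\sim\frac{(z_\lambda e^{\lambda R})^d}{\lambda\sqrt{2\pi d\,\Var M(Z)}}.
\end{equation}
Barthe and Wolff \cite{BW} proved this independently, for radii $dR+O(\sqrt d)$ and with a relative error $O(d^{-1/2})$ whose constant depends on $M$ and $R$. Neither result applies to the unit ball $B_M^d(1)$ of the Orlicz space $\ell_M^d$, for which $R=1/d$ and the Gibbs measure degenerates. For this ball, a theorem of Sch\"utt \cite{Sch} gives the volume up to a factor $C^d$.

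Theorem B of \cite{KP} extends a threshold phenomenon of Schechtman and Schmuckenschl\"ager \cite{SS} from $\ell_p^d$-balls to Orlicz balls. If $N$ is a second Orlicz function and $R_*:=\E N(Z)$, then
\begin{equation}\label{eq:threshold}
\frac{\vol_d\big(B_M^d(dR)\cap B_N^d(dR')\big)}{\vol_d\big(B_M^d(dR)\big)}
\stackrel{d\to\infty}{\longrightarrow}
\begin{cases}0&:\ R'<R_*\\ 1&:\ R'>R_*.\end{cases}
\end{equation}
The case $R'=R_*$ was left open there. For $\ell_p^d$-balls the critical limit is $1/2$, as shown by Schmuckenschl\"ager \cite{Schmu}. Fr\"uhwirth and Prochno \cite{FP} arrived at the same value for piecewise $C^2$ Orlicz functions by means of an Edgeworth expansion; see also \cite{Liao} for related sharp estimates. Such an expansion requires moments of $N(Z)$. We shall see that an integrability assumption, although not listed in the statement in \cite{FP}, is indispensable for the value $1/2$.

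In this paper we prove a version of \eqref{eq:KP} that is uniform in all parameters, find the exact range of radii in which it holds for every $M$, and treat the threshold in \eqref{eq:threshold} for arbitrary pairs of Orlicz functions.

\subsection{Main results}

We begin with the volume, allowing a different function in each coordinate. Given Orlicz functions $M_1,\dots,M_d$ and $r>0$, let
\[
B(r):=\Big\{x\in\R^d:\ \sum_{i=1}^dM_i(x_i)\le r\Big\},\qquad
\varphi(\alpha):=\sum_{i=1}^d\log\int_\R e^{\alpha M_i(x)}\dint x\quad(\alpha<0).
\]
Let $\alpha_*<0$ be the unique solution of $\varphi'(\alpha_*)=r$, and set
\[
\Ent:=\varphi(\alpha_*)-\alpha_*r,\qquad v:=\alpha_*^2\varphi''(\alpha_*),\qquad
\kappa_j:=|\alpha_*|^j\varphi^{(j)}(\alpha_*).
\]
Thus $\Ent$ is the entropy of the Gibbs density proportional to $\exp(\alpha_*\sum_iM_i(x_i))$, and $v$ is its varentropy, i.e., the variance of its logarithm. In this notation the right-hand side of \eqref{eq:KP} is $e^{\Ent}/\sqrt{2\pi v}$.

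\begin{thmalpha}\label{thm:A}
For all $d\in\N$, all Orlicz functions $M_1,\dots,M_d$ and all $r>0$,
\begin{equation}\label{eq:two-sided}
\frac{e^{\Ent}}{\sqrt{2\pi e(1+v)}}\le\vol_d\big(B(r)\big)\le\frac{e^{\Ent}}{\sqrt{1+v}}.
\end{equation}
Moreover, for every $n\in\N$,
\begin{equation}\label{eq:expansion}
\vol_d\big(B(r)\big)=\frac{e^{\Ent}}{\sqrt{2\pi v}}\Big(1+\sum_{j=1}^{n-1}\frac{c_j}{v^j}+O_n(v^{-n})\Big),
\end{equation}
where the implied constant depends only on $n$. Each $c_j$ is a universal polynomial in $\kappa_3/v,\dots,\kappa_{2j+2}/v$ and is bounded by a constant depending only on $j$. The first one is
\[
c_1=\frac{\kappa_4}{8v}-\frac{5\kappa_3^2}{24v^2}+\frac{\kappa_3}{2v}-1.
\]
\end{thmalpha}

By \eqref{eq:two-sided}, the volume of every such ball is determined up to the factor $\sqrt{2\pi e}<4.14$. In the setting of \eqref{eq:KP}, the case $n=1$ of \eqref{eq:expansion} gives the relative error $O(1/d)$. For $M_i(t)=|t|^p$ we have $v=d/p$ and $e^{-\Ent}\vol_d(B(r))=(v/e)^v/\Gamma(1+v)$, so that $c_1=-1/12$. Hence the order $1/v$ cannot be improved, and letting $p\to\infty$ shows that neither can the constant in the upper bound of \eqref{eq:two-sided}. We do not claim that the constant in the lower bound is optimal.

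Next we fix one function and let the radius depend on the dimension. We write $\Ent_d$ and $v_d$ for the parameters of $B_M^d(r_d)$.

\begin{thmalpha}\label{thm:B}
Let $(r_d)_{d\in\N}$ be a sequence of positive numbers. The relation
\[
\vol_d\big(B_M^d(r_d)\big)\sim\frac{e^{\Ent_d}}{\sqrt{2\pi v_d}},\qquad d\to\infty,
\]
holds for every Orlicz function $M$ if and only if
\[
\inf_d\sqrt d\,r_d>0\qquad\text{and}\qquad\sup_d\,r_d/d<\infty.
\]
In particular, it holds for the unit ball of every space $\ell_M^d$, and there the relative error is $o(d^{-1/3})$.
\end{thmalpha}

The third result concerns the threshold in \eqref{eq:threshold}. If $N$ is a multiple of $M$, the two critical balls coincide, so we exclude this case.

\begin{thmalpha}\label{thm:C}
Let $M$ and $N$ be Orlicz functions that are not proportional, and let $R>0$. Let $Z,Z_1,Z_2,\dots$ be independent with the Gibbs density associated with $M$ and $R$. Assume that the threshold $R_*=\E N(Z)$ is finite, and put
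\[
V_d:=\frac{\vol_d\big(B_M^d(dR)\cap B_N^d(dR_*)\big)}{\vol_d\big(B_M^d(dR)\big)}.
\]
Then the following statements hold as $d\to\infty$.
\begin{enumerate}
\item[(i)] $V_d-\Pro\big[\sum_{i=1}^dN(Z_i)\le dR_*\big]\to0$.
\item[(ii)] $\liminf V_d\ge1/2$.
\item[(iii)] $V_d\to1/2$ if and only if $x\mapsto\E[N(Z)^2;\,N(Z)\le x]$ is slowly varying at infinity.
\item[(iv)] For $M(t)=|t|$ and $R=1$, every number in $[1/2,1]$ is the limit of $V_d$ for some $N$. For instance, $N(t)=e^{|t|/p}-1$ with $1<p<2$ gives $V_d\to1/p$. There is also an $N$ with $\liminf V_d=1/2$ and $\limsup V_d=1$.
\end{enumerate}
\end{thmalpha}

\subsection{Monotone densities \& log-concavity}

The representation of the volume by exponential tilting is that of \cite{KP,BW}. The uniformity in Theorem \ref{thm:A} comes from two consequences of convexity. First, the energy of a single coordinate has a nonincreasing density, so its variance controls both its cumulants and its characteristic function, however small that variance is. Second, the tilted volume is a log-concave density in the radius. The latter fact was used by Kolesnikov and Milman \cite{KM} and, to obtain exponential rates of intrinsic volumes, by Sadok \cite{Sa}. For polytopes, a Gaussian maximum entropy approximation of the volume is due to Barvinok and Hartigan \cite{BH}, and Barvinok and Rudelson \cite{BR} derived two-sided bounds in the spirit of \eqref{eq:two-sided} from log-concavity.

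At the threshold, the sums $\sum_iN(Z_i)$ need not have a limit law, but their subsequential limits are infinitely divisible with a nonincreasing L\'evy density on $(0,\infty)$. We prove in Proposition \ref{prop:median} that such a law puts mass at least $1/2$ below its mean. Monotonicity matters here, since for a Poisson law with mean slightly less than $1$ this mass is close to $1/e$. The proof combines a variational argument with Stein's equation for the normal law \cite{St}.

\medskip
Section \ref{sec:prelim} collects notation and estimates for one coordinate. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:volume} and \ref{sec:radii}. Section \ref{sec:intersection} contains the mean--median inequality and the proof of Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We write $x_+=\max(x,0)$, and $\E[X;A]$ for the integral of $X$ over the event $A$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. We use the following facts.
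\begin{enumerate}
\item[(F1)] If a measure $\nu$ on $\R^n$ has a log-concave density and $V$ is convex, then $x\mapsto\nu(V\le x)$ is log-concave \cite{Pr}.
\item[(F2)] A probability density $g$ on $\R$ with variance $s^2$ satisfies $-\int g\log g\le\frac12\log(2\pi es^2)$. If $g$ is log-concave, then also $\sup g\le1/s$; see \cite{Fr,BC}.
\item[(F3)] A random variable with a nonincreasing density on $(0,\infty)$ has the law of $UY$, where $U$ is uniform on $[0,1]$ and $Y>0$ is independent of $U$ (Khinchine's theorem, \cite[V.9]{Fe}).
\end{enumerate}

\subsection{Gibbs measures \& the energy of one coordinate}

Let $M$ be an Orlicz function, $\lambda>0$, $z_\lambda:=\int_\R e^{-\lambda M(x)}\dint x$, and let $Z$ have density $e^{-\lambda M}/z_\lambda$. As $\lambda$ runs through $(0,\infty)$, the mean $\E M(Z)$ decreases continuously and strictly from $\infty$ to $0$ (see \cite{KP,BW}). This is why $\alpha_*$ exists and is unique. The variable $\xi:=\lambda M(Z)$ has density
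\begin{equation}\label{eq:density}
e^{-u}\cdot\frac{2(M^{-1})'(u/\lambda)}{\lambda z_\lambda},\qquad u>0,
\end{equation}
and the second factor is nonincreasing because the inverse $M^{-1}$ of $M|_{[0,\infty)}$ is concave.

\begin{lemma}\label{lem:energy}
Let $m:=\E\xi$ and $\tau^2:=\Var\,\xi$. Then
\begin{enumerate}
\item[(i)] $m\le1$ and $m^2/3\le\tau^2\le2m$;
\item[(ii)] $z\mapsto\log\E e^{z(\xi-m)}$ is analytic and bounded in modulus by $\tau^2$ on $|z|\le1/8$;
\item[(iii)] $|\E e^{it\xi}|\le\exp(-c\tau^2\min(t^2,1))$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density \eqref{eq:density} is a mixture of the functions $e^{-u}\mathbf 1_{(0,a)}(u)$ with $0<a\le\infty$. Integrating by parts on $(0,a)$ gives
\begin{equation}\label{eq:moments}
\E\xi^{k+1}\le(k+1)\E\xi^k,\qquad k=0,1,2,\dots
\end{equation}
Write $\xi=UY$ as in (F3), so that $\E Y^k=(k+1)\E\xi^k$. Then $3\E\xi^2=\E Y^2\ge(\E Y)^2=4m^2$. Together with \eqref{eq:moments}, this proves (i) and the bound $\E\xi^2\le4\tau^2$.

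For $k\ge2$ we now have $\E|\xi-m|^k\le2\E\xi^k\le4k!\,\tau^2$. Hence, for $|z|\le1/8$,
\[
|\E e^{z(\xi-m)}-1|\le\frac{4\tau^2|z|^2}{1-|z|}\le\frac{\tau^2}{14}\le\frac17,
\]
which implies (ii).

Conditioning on $Y$, we obtain
\[
1-|\E e^{it\xi}|\ge\E\Big[1-\Big|\frac{\sin(tY/2)}{tY/2}\Big|\Big]\ge c\min(t^2,1)\,\E\min(Y^2,64).
\]
By \eqref{eq:moments}, $\E Y^3\le4\E Y^2$. Therefore $\E\min(Y^2,64)\ge\E Y^2-\E Y^3/8\ge\E Y^2/2\ge\tau^2$, and (iii) follows.
\end{proof}

\section{The volume of Orlicz balls}\label{sec:volume}

We first establish the two-sided bound and then the expansion. Put $\lambda:=-\alpha_*$, let $Z_1,\dots,Z_d$ be independent with densities proportional to $e^{-\lambda M_i}$, and define
\[
S:=\lambda\Big(\sum_{i=1}^dM_i(Z_i)-r\Big),\qquad g(x):=\E[e^{S-x};\,S\le x].
\]
The variable $S$ has mean $0$, variance $v$ and higher cumulants $\kappa_j$. The function $g$ is the density of the sum of $S$ and an independent standard exponential variable, so it has variance $1+v$. The joint density of the $Z_i$, evaluated at $(Z_1,\dots,Z_d)$, equals $e^{-\Ent-S}$. Consequently,
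\begin{equation}\label{eq:g}
g(x)=e^{-\Ent-x}\,\vol_d\big(B(r+x/\lambda)\big),\qquad x>-\lambda r,
\end{equation}
and $g=0$ elsewhere. By (F1), $g$ is log-concave.

\begin{proof}[Proof of Theorem \ref{thm:A}, inequality \eqref{eq:two-sided}]
We have to estimate $g(0)$. The upper bound is immediate from (F2). For the lower bound, note that $g$ is absolutely continuous and that $g+g'$ is the density of $S$. Since $g$ is bounded, unimodal and tends to $0$ at both ends of its support, $g'\log g=(g\log g-g)'$ is integrable with integral $0$. Jensen's inequality and (F2) now give
\[
\log g(0)\ge\E\log g(S)=\int(g+g')\log g=\int g\log g\ge-\frac12\log\big(2\pi e(1+v)\big).\qedhere
\]
\end{proof}

The next proposition completes the proof of Theorem \ref{thm:A}. Its second assertion is needed in Section \ref{sec:intersection}.

\begin{proposition}\label{prop:local}
The expansion \eqref{eq:expansion} holds, with coefficients as described in Theorem \ref{thm:A}. Moreover,
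\begin{equation}\label{eq:local}
\sup_{x\in\R}\big|\sqrt{2\pi v}\,g(x)-e^{-x^2/(2v)}\big|\le Cv^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:energy}(ii) and the maximum principle,
\[
\log\E e^{zS}=v\big(z^2/2+z^3q(z)\big),\qquad|z|\le1/8,
\]
where $q$ is analytic and $|q|\le C$. In particular, $|\kappa_j|/v$ is bounded in terms of $j$ alone. As $g\le1$, both claims are then trivial for $v\le1$, and we assume $v>1$. Fix an absolute constant $t_0\in(0,1/16]$ such that $|zq(z)|\le1/4$ for $|z|\le t_0$.

The Fourier transform of $g$ need not be integrable, so we smooth first. Let $\varepsilon:=e^{-v}$ and $g_\pm(x):=\int_0^1g(x\pm\varepsilon u)\dint u$. Since $e^xg(x)$ is nondecreasing, $e^{-\varepsilon}g_-\le g\le e^{\varepsilon}g_+$. Fourier inversion gives
\[
g_\pm(x)=\frac1{2\pi}\int_\R e^{-itx}\,\frac{\E e^{itS}}{1-it}\,\chi(\pm\varepsilon t)\dint t,\qquad\chi(s):=\int_0^1e^{-isu}\dint u,
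\]
where $|\chi(s)|\le\min(1,2/|s|)$ and $|\chi(s)-1|\le|s|$. By Lemma \ref{lem:energy}(iii), the range $|t|>t_0$ contributes at most $Ce^{-cv}(1+\log(1/\varepsilon))$. On $|t|\le t_0$, replacing $\chi$ by $1$ costs $O(\varepsilon)$. After the substitution $t=s/\sqrt v$ we obtain, uniformly in $x$,
\begin{equation}\label{eq:inversion}
\sqrt{2\pi v}\,g(x)=\frac1{\sqrt{2\pi}}\int_{|s|\le t_0\sqrt v}e^{-isx/\sqrt v}\,e^{-s^2/2}\,\Psi(v^{-1/2},s)\dint s+O(e^{-cv}),
\end{equation}
where
\[
\Psi(w,s):=\frac{\exp\big((is)^3w\,q(isw)\big)}{1-isw}.
\]
We keep $q$ fixed and regard $w$ as a free real variable. For $|sw|\le t_0$, the choice of $t_0$ and Cauchy's estimates for the derivatives of $q$ yield $|\partial_w^k\Psi(w,s)|\le C_k(1+|s|)^{3k}e^{s^2/4}$. By Taylor's formula,
\[
\Psi(w,s)=\sum_{j=0}^{k-1}P_j(s)w^j+O_k\big(|w|^k(1+|s|)^{3k}e^{s^2/4}\big).
\]
Here $P_0=1$, and $P_j$ is a polynomial whose coefficients are universal polynomials in $\kappa_3/v,\dots,\kappa_{j+2}/v$. It has the parity of $j$, because $\Psi(-w,-s)=\Psi(w,s)$.

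Insert this into \eqref{eq:inversion} and extend the integrals of the polynomial terms to $\R$, at the cost of $O_k(e^{-cv})$. The choice $k=1$ gives \eqref{eq:local}. The choice $k=2n$ and $x=0$ gives \eqref{eq:expansion} with $c_j=\E P_{2j}(G)$, where $G$ is standard normal. The formula for $c_1$ follows from
\[
P_2(s)=\frac{\kappa_4}{24v}s^4-\frac{\kappa_3^2}{72v^2}s^6+\frac{\kappa_3}{6v}s^4-s^2.\qedhere
\]
\end{proof}

\section{The range of admissible radii}\label{sec:radii}

By Theorem \ref{thm:A}, the quotient of the two sides in Theorem \ref{thm:B} is $1+O(1/v_d)$, and it is at most $\sqrt{2\pi v_d}$. It therefore suffices to show that $v_d\to\infty$ for every $M$ if the radii are in the stated range, and that $\liminf v_d=0$ for some $M$ otherwise. We write $R_d:=r_d/d$. In the notation of Lemma \ref{lem:energy} we have $m=\lambda R_d$ and $v_d=d\tau^2$. In this section constants may depend on $M$ and on the sequence $(r_d)$.

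\begin{proof}[Proof of Theorem \ref{thm:B}, sufficiency]
Since $R_d$ is bounded, we have $\lambda\ge\lambda_0>0$ for all $d$. The density \eqref{eq:density} is then at least $c/(\lambda z_\lambda)$ on $(0,1)$, whence $\tau^2\ge c/(\lambda z_\lambda)$. Also $\tau^2\ge\lambda^2R_d^2/3$ by Lemma \ref{lem:energy}(i). Multiplying the square of the first bound by the second, we find
\[
v_d^3\ge c\,\frac{d\,r_d^2}{z_\lambda^2}.
\]
Along a subsequence on which $R_d$ is bounded away from $0$, the numerator tends to infinity while $z_\lambda\le z_{\lambda_0}$. Along a subsequence on which $R_d\to0$, we have $\lambda\to\infty$ and $z_\lambda\to0$, while the numerator is bounded away from $0$. Thus $v_d\to\infty$. For $r_d=1$ the same bound shows that $v_d/d^{1/3}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, necessity]
Equip the set $\mathscr O$ of Orlicz functions with the topology of locally uniform convergence. It is a $G_\delta$ subset of $C(\R)$, hence a Baire space. If $M_k\to M$ in $\mathscr O$, then eventually $M_k(x)\ge\frac12M(1)(|x|-1)$ for all $x$. By dominated convergence, the integrals $\int M^je^{-\lambda M}$ are jointly continuous in $(M,\lambda)$. By strict monotonicity, the solution $\lambda$ of $\E M(Z)=R_d$ is continuous in $M$, and so is $v_d$. Hence the sets
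\[
\mathscr O_n:=\{M\in\mathscr O:\ v_d<1/n\text{ for some }d\ge n\}
\]
are open. By Baire's theorem it remains to prove that they are dense. Fix $M\in\mathscr O$ and $n\in\N$.

\emph{Case 1: $\sup R_d=\infty$.} Define $x_0$ by $x_0^{-1}\int_0^{x_0}M=R_d$. By the choice of $d\ge n$ we can make $x_0$ arbitrarily large. Then all functions $M_s(x):=M(x)+s(|x|-x_0)_+$, $s>0$, lie in a prescribed neighbourhood of $M$. For each fixed $\lambda>0$, the Gibbs mean of $M_s$ converges as $s\to\infty$ to
\[
\frac{\int_0^{x_0}Me^{-\lambda M}}{\int_0^{x_0}e^{-\lambda M}}<R_d.
\]
So the parameter $\lambda$ belonging to $M_s$ and $R_d$ tends to $0$ as $s\to\infty$. By Lemma \ref{lem:energy}(i), $v_d\le2\lambda r_d$, and hence $M_s\in\mathscr O_n$ for large $s$.

\emph{Case 2: $dr_d^2\to0$ along a subsequence.} Take $d$ large in this subsequence, so that $R_d$ is small. Fix a small $\delta>0$, on which constants may also depend, and put
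\[
M_s(x):=(M(x)-M(\delta))_++s|x|\quad(0\le s\le8R_d/\delta),\qquad\lambda:=R_d^{-2/3}.
\]
Let $Z$ have density proportional to $e^{-\lambda M_s}$, and let $\xi=\lambda M_s(Z)$. On $[-\delta,\delta]$ we have $\lambda M_s\le8R_d^{1/3}\le1$, so $z_\lambda\ge2\delta/e$. On $(\delta,\infty)$ the slope of $M_s$ is at least $M(\delta)/\delta$. Substituting $u=\lambda M_s(x)$ there gives
\[
\E\xi^j\le(\lambda s\delta)^j+C/\lambda,\qquad j=1,2.
\]
For $s=0$ this implies $\E M_s(Z)\le CR_d^{4/3}<R_d$. For $s=8R_d/\delta$ we use $\Pro[|Z|>\delta/2]\ge1/(1+e)>1/4$ to get $\E M_s(Z)\ge s\delta/8=R_d$. Thus $\E M_s(Z)=R_d$ for some $s\in(0,8R_d/\delta]$. For this $s$ the function $M_s$ belongs to $\mathscr O$, and
\[
v_d\le d\,\E\xi^2\le CdR_d^{2/3}=C(dr_d^2)^{1/3}.
\]
Choosing first $\delta$ small and then $d$ large, we obtain elements of $\mathscr O_n$ arbitrarily close to $M$.
\end{proof}

\section{The volume of intersections of Orlicz balls}\label{sec:intersection}

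We first study the laws that can arise as limits at the threshold. We then pass from the uniform distribution on the ball to independent coordinates.

\subsection{A mean--median inequality}

Let $\U$ be the set of finite nonzero measures on $[0,\infty]$ of the form
\[
\mu=\sigma_0^2\,\delta_0+\frac{x^2}{1+x}\,h(x)\dint x+\gamma\,\delta_\infty,
\]
where $\sigma_0,\gamma\ge0$ and $h:(0,\infty)\to[0,\infty)$ is nonincreasing. Let $L_\mu$ be a random variable with characteristic function $e^{\psi_\mu}$, where
\[
\psi_\mu(t):=-i\gamma t-\frac{\sigma_0^2t^2}2+\int_0^\infty(e^{itx}-1-itx)h(x)\dint x .
\]
Its law is $s$-selfdecomposable in the sense of \cite{Ju}, and $\E L_\mu=-\gamma\le0$. We have $\psi_\mu(t)=\int k_t\dint\mu$, where $k_t(x):=(e^{itx}-1-itx)(1+x)/x^2$ extends continuously to $[0,\infty]$.

\begin{lemma}\label{lem:class}
For $\mu\in\U$, the distribution function of $L_\mu$ is log-concave, and it is positive and Lipschitz near $0$. The probability measures in $\U$ form a weakly compact set $\U_1$, on which $\mu\mapsto\Pro[L_\mu\le0]$ is continuous.
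\end{lemma}

\begin{proof}
A nonnegative random variable whose distribution function is concave on $[0,\infty)$ is a convex function of a uniform variable. By (F1), a finite sum of independent variables of this type has a log-concave distribution function, and this property survives translations and weak limits. The Gaussian part of $L_\mu$ is a limit of translated sums of uniform variables. The jump part is a limit of translated compound Poisson variables with L\'evy densities $h_n:=\min(h,n)\mathbf 1_{(0,n)}$. Each of these is the limit, as $k\to\infty$, of sums of $k$ independent variables with law $(1-\|h_n\|_1/k)\delta_0+k^{-1}h_n(x)\dint x$. This proves log-concavity. Since $\E L_\mu\le0$ and $L_\mu$ is not identically $0$, we have $\Pro[L_\mu<0]>0$. So the distribution function is positive, and hence Lipschitz, near $0$.

Monotonicity of $h$ is equivalent to the inequalities $\int f(x-s)\,\nu(\mathrm dx)\le\int f\dint\nu$ for $\nu=(1+x)x^{-2}\mu|_{(0,\infty)}$, all $s>0$ and all continuous $f\ge0$ with compact support in $(0,\infty)$. These conditions are weakly closed, so $\U_1$ is compact. The law of $L_\mu$ depends continuously on $\mu$ and has no atom at $0$, which gives the last claim.
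\end{proof}

\begin{proposition}\label{prop:median}
For every $\mu\in\U$ we have $\Pro[L_\mu\le0]\ge1/2$, with equality if and only if $L_\mu$ is a centred Gaussian variable.
\end{proposition}

\begin{proof}
For $b>0$, the variable $L_\mu/b$ corresponds to a measure in $\U$ of total mass
\[
\frac{\sigma_0^2}{b^2}+\int_0^\infty\frac{x^2}{b(b+x)}h(x)\dint x+\frac\gamma b,
\]
which equals $1$ for a suitable $b$. By Lemma \ref{lem:class}, $\Pro[L_\mu\le0]$ therefore attains its minimum $p$ over $\U$, and $0<p\le1/2$. Let $L=L_\mu$ be any minimizer and $F$ its distribution function. We have to show that $\gamma=0$ and $h=0$.

Since $\log F$ is concave and $F(0)<1$, its right derivative at $0$ is positive. We rescale $L$ so that this derivative equals $1$. Then
\begin{equation}\label{eq:tangent}
F(0)=F'(0+)=p\qquad\text{and}\qquad F(x)\le pe^x\quad(x\in\R).
\end{equation}
As $L$ is not constant, $L+\gamma$ also belongs to our class, and $\Pro[L+\gamma\le0]\le pe^{-\gamma}$. Hence $\gamma=0$. Write $h(x)=\rho((x,\infty))$ almost everywhere, with a measure $\rho$ on $(0,\infty)$, and assume for a contradiction that $\rho\neq0$.

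\medskip
\emph{Step 1: first variation.} For $y\ge0$ put
\[
\Phi(y):=\frac{F(-y)}p,\qquad H(y):=\int_0^y\big(\Phi(z)-1+z\big)\dint z.
\]
Let $\eta$ be a finite signed measure with compact support in $(0,\infty)$ such that $\rho+\varepsilon\eta\ge0$ for small $\varepsilon>0$. Set $h_\eta(y):=\eta((y,\infty))$ and $m_\eta:=\int_0^\infty yh_\eta(y)\dint y$. Replacing $\rho$ by $\rho+\varepsilon\eta$ changes $F(0)$ into $(e^{\varepsilon J}F)(\varepsilon m_\eta)$, where
\[
JF(x):=\int_0^\infty\big(F(x-y)-F(x)\big)h_\eta(y)\dint y.
\]
The operator $J$ is bounded in the supremum norm and $JF$ is continuous at $0$. Minimality thus gives
\[
F(\varepsilon m_\eta)-F(0)+\varepsilon JF(0)\ge o(\varepsilon),\qquad\varepsilon\downarrow0.
\]
For $\eta=\delta_a$ this reads $H(a)\ge0$. For $\eta=-\rho|_K$ with $K$ compact, it yields $\int_KH\dint\rho\le0$, because $F'(0-)\ge F'(0+)=p$. Therefore
\[
H\ge0\ \text{ on }[0,\infty),\qquad H=0\ \text{ $\rho$-almost everywhere}.
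\]
Let $a>0$ be a zero of $H$. Then $H'(a-)\le0\le H'(a+)$. Since $\Phi$ is nonincreasing, both derivatives vanish and $\Phi(a)=1-a$. In particular $a\le1$, so $\rho$ is concentrated on $(0,1]$. For $0\le y\le a$ we get
\[
H(y)=\int_y^a\big(1-z-\Phi(z)\big)\dint z\le\frac{(a-y)^2}2.
\]
Moreover, $\Phi(z)\le e^{-z}\le1-z+z^2/2$ implies $H(y)\le y^3/6$ for all $y\ge0$. Use the cubic bound on $[0,2a/3]$ and the quadratic one on $[2a/3,a]$. As $a\le1$, we find for $\rho$-almost every $a$ that
\begin{equation}\label{eq:H}
\int_0^aH(y)\dint y\le\frac7{486}\,a^3,\qquad
\int_0^ayH(y)\dint y\le\Big(\frac{16}{3645}+\frac1{216}\Big)a^4\le0.073\,\frac{a^4}8.
\end{equation}

\medskip
\emph{Step 2: the variance.} The variable $L$ is centred and has finite variance $\sigma^2=\sigma_0^2+\frac13\int a^3\rho(\mathrm da)$. For bounded Lipschitz $f$, Gaussian integration by parts and the Mecke formula for the Poisson process of jumps give
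\begin{equation}\label{eq:stein}
\E[Lf(L)]=\sigma_0^2\,\E f'(L)+\int_0^\infty y\,h(y)\,\E[f(L+y)-f(L)]\dint y.
\end{equation}
Take $f(x)=\min(x_+/\varepsilon,1)$ and let $\varepsilon\downarrow0$. Dominated convergence applies since $F$ is Lipschitz near $0$. Using $F(0)-F(-y)=p(y-H'(y))$ for almost all $y$, an integration by parts and \eqref{eq:H}, we obtain
\[
\E L_+=p\Big(\sigma^2+\int\!\!\int_0^aH(y)\dint y\,\rho(\mathrm da)\Big)\le\frac{169}{162}\,p\sigma^2.
\]
On the other hand, $\E L_+=\E(-L)_+\ge p\int_0^1\Phi=p(H(1)+1/2)\ge p/2$. Hence
\begin{equation}\label{eq:sigma}
\sigma\ge9/13.
\end{equation}

\medskip
\emph{Step 3: a smoothed density of $L$.} Consider Mills' ratio
\[
Q(u):=e^{u^2/2}\int_u^\infty e^{-t^2/2}\dint t=\int_0^\infty e^{-tu-t^2/2}\dint t,
\]
which satisfies $Q'(u)=uQ(u)-1$, and define
\[
\omega(x):=\frac{Q''(|x|/\sigma)}{2\sigma}=\int_0^\infty\frac t{2\sigma}e^{-t|x|/\sigma}\cdot te^{-t^2/2}\dint t.
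\]
This is a mixture of Laplace densities. It is even, it is decreasing and convex on $(0,\infty)$, and for $x>0$,
\[
x\omega(x)\le\frac1{2e},\qquad\int_{-x}^x\omega=\frac x\sigma Q\Big(\frac x\sigma\Big),\qquad\omega'(0+)=-\frac1{\sigma^2},\qquad\omega(0)=\frac{\sqrt{\pi/2}}{2\sigma}<1.
\]
We claim that
\begin{equation}\label{eq:omega}
\E\,\omega(L+s)\le p\,(0.88+0.7s^3)+(1-2p),\qquad0<s\le1.
\end{equation}
For $x\ge0$, \eqref{eq:tangent} and $F\le1$ give $F(x)-p\le p(\min(e^x,2)-1)+(1-2p)$. Since $\omega(\cdot+s)$ decreases on $(0,\infty)$,
\[
\E[\omega(L+s);\,L>0]\le p\int_0^{\log2}\omega(x+s)e^x\dint x+(1-2p).
\]
For the negative half-line, let $H_0(y):=\int_0^y(\Phi(z)-(1-z)_+)\dint z$. This function is bounded, equals $H$ on $[0,1]$ and is nondecreasing afterwards, so $H_0\ge0$. The distributional second derivative of $\omega(\cdot-s)$ is nonnegative except for an atom of mass $-2/\sigma^2$ at $s$. Two integrations by parts therefore give
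\[
\frac1p\,\E[\omega(L+s);\,L\le0]-\int_{-1}^0\omega(x+s)\dint x
=\int_0^\infty\omega'(y-s)H_0'(y)\dint y\le\frac{2H(s)}{\sigma^2}\le\frac{s^3}{3\sigma^2}.
\]
Adding the two estimates, we arrive at
\[
\E\,\omega(L+s)\le p\Big(\int_{-1}^{\log2}\omega(x+s)\dint x+\int_0^{\log2}(e^x-1)\omega(x)\dint x+\frac{s^3}{3\sigma^2}\Big)+(1-2p).
\]
By \eqref{eq:sigma}, $1/(3\sigma^2)<0.7$ and $(1+\log2)/(2\sigma)<1.23$. Among intervals of a given length the centred one has the largest $\omega$-mass, so the first integral is at most $1.23\,Q(1.23)=0.718\ldots<0.72$. By convexity of $(e^x-1)/x$, the second is at most
\[
\frac1{2e}\int_0^{\log2}\frac{e^x-1}x\dint x\le\frac{1+\log2}{4e}<0.16.
\]
This proves \eqref{eq:omega}.

\medskip
\emph{Step 4: Stein's equation.} The function $f(x):=Q(|x|/\sigma)/(2\sigma)$ satisfies, for $x\ne0$,
\[
\sigma^2f'(x)-xf(x)=-\tfrac12\,\mathrm{sgn}(x),\qquad\sigma^2f'(x)=\int_{-\infty}^x\omega-\mathbf 1_{\{x>0\}}.
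\]
As $\Pro[L=0]=0$, the first identity and \eqref{eq:stein} yield
\[
p-\frac12=\int_0^\infty y\,h(y)\int_0^y\E[f'(L)-f'(L+z)]\dint z\dint y.
\]
By the second identity, for almost all $z>0$,
\[
\sigma^2\,\E[f'(L)-f'(L+z)]=p\big(z-H'(z)\big)-\int_0^z\E\,\omega(L+s)\dint s.
\]
Put $A:=\frac18\int a^4\rho(\mathrm da)$, so that $0<A\le3\sigma^2/8$. We use \eqref{eq:H}, \eqref{eq:omega} and the bound $0.7\int_0^ay\int_0^y(y-s)s^3\dint s\dint y=a^7/200\le0.04\,a^4/8$ to conclude that
\begin{align*}
\sigma^2\Big(p-\frac12\Big)
&=\int\!\!\int_0^ay\Big[p\Big(\frac{y^2}2-H(y)\Big)-\int_0^y(y-s)\,\E\,\omega(L+s)\dint s\Big]\dint y\,\rho(\mathrm da)\\
&\ge A\big[p\,(1-0.073-0.88-0.04)-(1-2p)\big].
\end{align*}
This means that $(A-\sigma^2/2)(1-2p)\ge0.007\,pA>0$, which is impossible because $A<\sigma^2/2$ and $p\le1/2$. Hence $\rho=0$. Every minimizer is thus a centred Gaussian variable, and $p=1/2$.
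\end{proof}

\subsection{From the ball to independent coordinates}

From now on $M$, $R$ and $Z,Z_1,Z_2,\dots$ are as in Theorem \ref{thm:C}, and $(X_1,\dots,X_d)$ is uniformly distributed on $B_M^d(dR)$. Put $\zeta:=\lambda(M(Z)-R)$, $\tau^2:=\Var\,\zeta$ and $S_k:=\lambda\sum_{i\le k}(M(Z_i)-R)$. Let $g_k$ be the function $g$ of Section \ref{sec:volume} for the ball $B_M^k(kR)$. By \eqref{eq:g}, \eqref{eq:two-sided} and (F2),
\begin{equation}\label{eq:boundary}
\Pro\Big[\lambda\Big(dR-\sum_{i=1}^dM(X_i)\Big)\ge x\Big]=e^{-x}\,\frac{g_d(-x)}{g_d(0)}\le\sqrt{2\pi e}\,e^{-x},\qquad x\ge0.
\end{equation}
The next lemma uses the familiar description of marginals by a quotient of densities; compare \cite{DF,JP,BW}.

\begin{lemma}\label{lem:transfer}
Let $f:\R\to\R$ be measurable, $b_d>0$ and $\mu\in\U$. Suppose that, along some subsequence and for all $s,t\in\R$,
\begin{equation}\label{eq:joint}
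d\log\E\exp\Big(\frac{is\zeta}{\tau\sqrt d}+\frac{itf(Z)}{b_d}\Big)\longrightarrow-\frac{s^2}2+\psi_\mu(t).
\end{equation}
Then, along this subsequence, both $b_d^{-1}\sum_{i\le d}f(Z_i)$ and $b_d^{-1}\sum_{i\le d}f(X_i)$ converge in distribution to $L_\mu$.
\end{lemma}

\begin{proof}
Only the second sum needs an argument. The law of $(X_1,\dots,X_d)$ has density $e^{S_d}\mathbf 1_{\{S_d\le0\}}/g_d(0)$ with respect to the law of $(Z_1,\dots,Z_d)$. Fix $\theta\in(1/2,1)$ and let $k:=\lfloor\theta d\rfloor$. By \eqref{eq:local}, the corresponding density of the first $k$ coordinates is
\[
\frac{g_{d-k}(-S_k)}{g_d(0)}=\frac1{\sqrt{1-\theta}}\exp\Big(-\frac{S_k^2}{2(1-\theta)d\tau^2}\Big)+o(1),
\]
with a uniform error term. By \eqref{eq:joint}, the variables $S_k/(\tau\sqrt d)$ and $b_d^{-1}\sum_{i\le k}f(Z_i)$ converge jointly to independent limits. These are $\sqrt\theta\,G$, with $G$ standard normal, and a variable with characteristic function $e^{\theta\psi_\mu}$. Therefore
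\[
\E\exp\Big(\frac{it}{b_d}\sum_{i\le k}f(X_i)\Big)\longrightarrow e^{\theta\psi_\mu(t)}\,\frac{\E e^{-\theta G^2/(2(1-\theta))}}{\sqrt{1-\theta}}=e^{\theta\psi_\mu(t)}.
\]
In the same way, the density of the last $d-k$ coordinates is at most $\theta^{-1/2}+o(1)\le2$. Hence
\[
\limsup\E\Big|\exp\Big(\frac{it}{b_d}\sum_{i>k}f(X_i)\Big)-1\Big|^2\le4\big(1-\mathrm{Re}\,e^{(1-\theta)\psi_\mu(t)}\big).
\]
Letting $\theta\uparrow1$ completes the proof.
\end{proof}

\subsection{Volume of intersections -- Critical case}

Write $W:=N(Z)$, and note that $V_d=\Pro[\sum_{i\le d}(N(X_i)-R_*)\le0]$.

\begin{proof}[Proof of Theorem \ref{thm:C}, parts (i)--(iii)]
Suppose first that $\E W^2<\infty$. Choose $\beta\in\R$ such that, with $f:=N-R_*-\beta(M-R)$, the variables $f(Z)$ and $\zeta$ are uncorrelated. Since $M$ and $N$ are continuous, vanish at $0$ and are not proportional, $\Var f(Z)>0$. Condition \eqref{eq:joint} holds with $b_d=\sqrt d$ and $\mu=\Var f(Z)\,\delta_0$. By \eqref{eq:boundary}, $d^{-1/2}\sum_i(M(X_i)-R)\to0$ in probability. Lemma \ref{lem:transfer} thus gives $V_d\to1/2$, and (i)--(iii) hold in this case.

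Now let $\E W^2=\infty$. Choose $b_d>0$ such that
\[
\mu_d(\mathrm dx):=d\,\frac{x^2}{1+x}\,\Pro[W/b_d\in\mathrm dx]
\]
is a probability measure. This is possible because $\E W<\infty$. We have $b_d\to\infty$, and then $b_d^2/d=\E[W^2/(1+W/b_d)]\to\infty$. The distribution function $w\mapsto\Pro[|Z|\le N^{-1}(w)]$ of $W$ is concave on $[0,\infty)$, being a composition of increasing concave functions. Hence $\mu_d\in\U_1$. By Lemma \ref{lem:class}, every subsequence has a further subsequence along which $\mu_d\to\mu\in\U_1$. We verify \eqref{eq:joint} along it, for $f=N-R_*$.

By the definition of $\mu_d$, we have $\E e^{itW/b_d}=1+itR_*/b_d+\psi_{\mu_d}(t)/d$. Since $d/b_d^2\to0$,
\[
d\log\E e^{it(W-R_*)/b_d}=\psi_{\mu_d}(t)+o(1)\longrightarrow\psi_\mu(t).
\]
It remains to show that $D_1:=e^{is\zeta/(\tau\sqrt d)}-1$ and $D_2:=e^{itW/b_d}-1$ satisfy $\E[D_1D_2]-\E D_1\E D_2=o(1/d)$. Clearly $\E D_1=O(1/d)$ and $\E D_2=o(1)$. From $\min(x,1)^2\le2x^2/(1+x)$ we get $\E\min(W/b_d,1)^2\le2/d$. For any $K>0$, the Cauchy--Schwarz inequality now gives, with $C$ depending on $s$, $t$ and $\tau$,
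\[
d\,\E|D_1D_2|\le C\sqrt d\,\E\big[|\zeta|\min(W/b_d,1)\big]\le\frac{CK\sqrt d}{b_d}+C\,\E[\zeta^2;\,W>K]^{1/2}.
\]
Letting $d\to\infty$ and then $K\to\infty$ proves \eqref{eq:joint}.

Since $L_\mu$ has no atom at $0$, Lemma \ref{lem:transfer} shows that both terms in (i) converge to $\Pro[L_\mu\le0]$ along our subsequence. This proves (i), and Proposition \ref{prop:median} gives (ii).

For (iii), recall that slow variation of the truncated second moment is equivalent to the existence of $a_d>0$ such that $a_d^{-1}\sum_{i\le d}(N(Z_i)-R_*)$ is asymptotically standard normal \cite[XVII.5]{Fe}. If this holds, then $V_d\to1/2$ by (i). Conversely, if $V_d\to1/2$, the equality case of Proposition \ref{prop:median} forces $\mu_d\to\delta_0$, and we may take $a_d=b_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, part (iv)]
For $M(t)=|t|$ and $R=1$, the variable $|Z|$ is standard exponential. By (iii), $N(t)=t^2$ gives the limit $1/2$.

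Let $N(t)=e^{|t|/p}-1$ with $1<p<2$. Then $\Pro[W>w]=(1+w)^{-p}$, so $d^{-1/p}\sum_{i\le d}(N(Z_i)-R_*)$ converges to a centred stable variable with L\'evy density $px^{-1-p}$. For $t>0$ its characteristic function is $\exp(-p\Gamma(-p)e^{i\vartheta}t^p)$, where $\vartheta=\pi-\pi p/2$. By (i) and Fourier inversion,
\[
\lim_{d\to\infty}V_d=\frac12-\frac1\pi\int_0^\infty\mathrm{Im}\,\exp(-e^{i\vartheta}t^p)\,\frac{\mathrm dt}t=\frac12+\frac\vartheta{\pi p}=\frac1p.
\]

Next, let $N(t)=\sum_{k\ge1}|t|^k/(k+2)!$, which is asymptotic to $e^{|t|}/t^2$. Then $\Pro[W>w]\sim1/(w\log^2w)$, whence $\E[W^2;W\le w]\sim w/\log^2w$ and $\E[W;W>w]\sim1/\log w$. For each fixed $K>0$,
\[
\mu_d([0,K])\le\frac{\mu_d([0,K])}{\mu_d((1,\infty))}\le\frac{2\,\E[W^2;\,W\le Kb_d]}{b_d\,\E[W;\,W>b_d]}\longrightarrow0.
\]
So $\mu_d\to\delta_\infty$. Since $L_{\delta_\infty}=-1$, we get $V_d\to1$.

Finally, we construct a function of the form
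\[
N(t)=t^2+\sum_{k\ge1}\varepsilon_ke^{x_k}(|t|-x_k)_+
\]
for which $V_d$ oscillates. Evaluated at $Z$, the $k$-th term of the series has mean $\varepsilon_k$ and finite variance. Put $d_0=x_0=0$, and suppose that the terms of index less than $k$ have been chosen. Let $N_k$ be their sum together with $t^2$, and let $T_{k,d}:=\sum_{i\le d}(N_k(Z_i)-\E N_k(Z))$. By the central limit theorem there is $d_k>d_{k-1}$ with $\Pro[T_{k,d_k}\le1]\le1/2+1/k$. Set $\varepsilon_k:=2^{-k}/d_k$. By the law of large numbers there is $d_k'\ge k$ with $\Pro[T_{k,d_k'}\le\varepsilon_kd_k']\ge1-1/k$. Set $x_k:=\max(x_{k-1}+1,\log(kd_k'))$.

The resulting series is locally finite, so $N$ is an Orlicz function, and $R_*<\infty$. Let $T_d:=\sum_{i\le d}(N(Z_i)-R_*)$. Since $d_k\sum_{j\ge k}\varepsilon_j\le1$, we have $T_{d_k}\ge T_{k,d_k}-1$, and so $\Pro[T_{d_k}\le0]\le1/2+1/k$. With probability at least $1-1/k$ we have $|Z_i|\le x_k$ for all $i\le d_k'$, and on this event $T_{d_k'}\le T_{k,d_k'}-\varepsilon_kd_k'$. Thus $\Pro[T_{d_k'}\le0]\ge1-2/k$. In view of (i) and (ii), $\liminf V_d=1/2$ and $\limsup V_d=1$.
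\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BW} F.~Barthe and P.~Wolff. Volume properties of high-dimensional Orlicz balls. In \emph{High Dimensional Probability IX}, Progr. Probab. 80, pages 75--95. Birkh\"auser, 2023.

\bibitem{BH} A.~Barvinok and J.~A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. in Appl. Math.}, 45:252--289, 2010.

\bibitem{BR} A.~Barvinok and M.~Rudelson. A quick estimate for the volume of a polyhedron. arXiv:2112.06322.

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov. On concentration functions of random variables. \emph{J. Theoret. Probab.}, 28:976--988, 2015.

\bibitem{DF} P.~Diaconis and D.~A. Freedman. Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. \emph{J. Theoret. Probab.}, 1:381--410, 1988.

\bibitem{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.

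\bibitem{Fr} M.~Fradelizi. Hyperplane sections of convex bodies in isotropic position. \emph{Beitr\"age Algebra Geom.}, 40:163--183, 1999.

\bibitem{FP} L.~Fr\"uhwirth and J.~Prochno. Sharp concentration phenomena in high-dimensional Orlicz balls. arXiv:2407.15579.

\bibitem{JP} S.~G.~G. Johnston and J.~Prochno. A Maxwell principle for generalized Orlicz balls. arXiv:2012.11568.

\bibitem{Ju} Z.~J. Jurek. Relations between the $s$-selfdecomposable and selfdecomposable measures. \emph{Ann. Probab.}, 13:592--608, 1985.

\bibitem{KP} Z.~Kabluchko and J.~Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. \emph{J. Math. Anal. Appl.}, 495:124687, 2021. arXiv:2007.05247.

\bibitem{KM} A.~V. Kolesnikov and E.~Milman. The KLS isoperimetric conjecture for generalized Orlicz balls. \emph{Ann. Probab.}, 46:3578--3615, 2018.

\bibitem{Liao} Y.-T. Liao. \emph{Sharp Large Deviation Estimates and Their Applications to Asymptotic Convex Geometry}. PhD thesis, Brown University, 2022.

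\bibitem{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Sa} M.~Sadok. Exponential profiles for the intrinsic volumes of Orlicz balls. arXiv:2610.16904.

\bibitem{SS} G.~Schechtman and M.~Schmuckenschl\"ager. Another remark on the volume of the intersection of two $L_p^n$ balls. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, pages 174--178. Springer, 1991.

\bibitem{Schmu} M.~Schmuckenschl\"ager. CLT and the volume of intersections of $\ell_p^n$-balls. \emph{Geom. Dedicata}, 85:189--195, 2001.

\bibitem{Sch} C.~Sch\"utt. On the volume of unit balls in Banach spaces. \emph{Compositio Math.}, 47:393--407, 1982.

\bibitem{St} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\end{thebibliography}

\end{document}
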